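\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The optimal sum-product bound for integers with few prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a set of $N$ integers, each with at most $k$ distinct prime factors. We show that for every $m\geq 2$, either the $m$-fold sumset or the $m$-fold product set of $A$ has at least
\[N^m\exp\left(-\sqrt{m(m-1)\log m\,\log N}\right)(\log N)^{-O_m(k)}\]
elements. For every fixed $k\geq 2$ this is best possible up to the power of $\log N$. The logarithm of the loss against $N^m$ has the correct order throughout the range $2\leq k\leq(\log N)^{1-\eps}$.
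\end{abstract}

\maketitle

\section{Introduction}

For a finite set $A$ of integers, write
\[mA=\{a_1+\cdots+a_m:a_i\in A\},\qquad A^{(m)}=\{a_1\cdots a_m:a_i\in A\}.\]
The conjecture of Erd\H{o}s and Szemer\'edi \cite{ES} can be phrased as follows.
\begin{quotation}
{\em For each fixed $m\geq 2$, one of $mA$ and $A^{(m)}$ has at least $|A|^{m-o(1)}$ elements.}
\end{quotation}
It is open for every $m$. Exponents that tend to infinity with $m$ are known \cite{BC,PZ}, while the analogous statement for real numbers is false \cite{BSSZ}.

Szemer\'edi asked what can be said when $\omega(a)\leq k$ for all $a\in A$, where $\omega(a)$ counts the distinct primes dividing the non-zero integer $a$. Put $N=|A|$. Hanson, Rudnev, Shkredov and Zhelezov \cite{HRSZ} obtained the exponent $5/3$ for $m=2$ and $k\leq(\log N)^{1-\eps}$. They did so through an energy estimate whose exponent cannot be improved. Agrawal, Bloom and Petridis \cite{ABP} reached $12/7$ for $m=2$, and $(2m+1)/3$ in general. Most recently Zhang, Zeng and Wang \cite{ZZW} proved that
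\begin{equation}\label{eq:ZZW}
\max\{|A+A|,|A\cdot A|\}\geq N^2\exp\left(-C\sqrt{k\log N}-Ck\log\log N\right).
\end{equation}
Their work also covers fixed number fields, mixed sumsets, and iterated sumsets of sets lying in few cosets of a multiplicative group. With the exponent settled, the question becomes the true size of the loss
\[\delta_{m,k}(N)=\max_A\ \log\frac{N^m}{\max\{|mA|,|A^{(m)}|\}},\]
where $A$ ranges over sets of $N$ non-zero integers with $\omega(a)\leq k$ throughout.

For $k=1$ the loss is bounded. In a set of prime powers, either one prime accounts for a positive proportion of the elements, which gives $\gg_m N^m$ sums, or most $m$-tuples involve $m$ different primes, which gives $\gg_m N^m$ products.

For $k=2$ there are the Balog-Wooley sets \cite{BW,HRSZ}, formed by multiplying a geometric progression by an arithmetic progression of primes. It pays to thin out the second factor. Consider
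\[A=\{2^i(u+dx):0\leq i<L,\ x\in X\},\]
where each $u+dx$ is prime and $X$ consists of the integers below $2^{wL}$ with exactly $w$ non-zero binary digits. The geometric progression saves a factor of about $L^{m-1}$ in the product set. A sum does not record which summand supplied which digit, and this saves about $m^{mw}$ in the sumset. As $\log N$ is close to $w\log L$, the two savings balance near $\exp(c_m\sqrt{\log N})$, where
\[c_m=\sqrt{m(m-1)\log m}.\]
Our main theorem says that this example is extremal, and that any bounded number of further prime factors gains no more than a power of $\log N$.

\begin{Theorem}\label{MainThm}
For each $m\geq 2$ there is a constant $C$ such that the following holds for all $N\geq C$ and $k\geq1$. If $A$ is a set of $N$ non-zero integers with $\omega(a)\leq k$ for all $a\in A$, then
\begin{equation}\label{eq:lower}
\max\{|mA|,|A^{(m)}|\}\geq N^m\exp\left(-c_m\sqrt{\log N}\right)(\log N)^{-Ck}.
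\end{equation}
Conversely, there is a set $A$ of $N$ positive integers with $\omega(a)\leq2$ for all $a\in A$ and
\begin{equation}\label{eq:upper}
\max\{|mA|,|A^{(m)}|\}\leq CN^m\exp\left(-c_m\sqrt{\log N}\right)(\log N)^{(m-1)/4}.
\end{equation}
\end{Theorem}

A second example shows that the last factor in \eqref{eq:lower} is also needed. We therefore find the order of the loss in the whole range considered in \cite{HRSZ}.

\begin{Corollary}\label{MainCor}
Fix $m\geq2$ and $0<\eps<1$, and let $N\to\infty$.
\begin{enumerate}
\item If $2\leq k=o(\sqrt{\log N}/\log\log N)$, then $\delta_{m,k}(N)=(c_m+o(1))\sqrt{\log N}$.
\item If $2\leq k\leq(\log N)^{1-\eps}$, then $\delta_{m,k}(N)\asymp_{m,\eps}\sqrt{\log N}+k\log\log N$.
\end{enumerate}
\end{Corollary}

For $m=2$, Theorem \ref{MainThm} replaces the term $C\sqrt{k\log N}$ in \eqref{eq:ZZW} by $\sqrt{2\log2\,\log N}$. This term no longer depends on $k$, and its constant is exact. The range in (1) includes $k\asymp\log\log N$, the typical number of prime factors of an integer of size $N^{O(1)}$.

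The bound \eqref{eq:lower} gives the exponent $m-o(1)$ when $k=o(\log N/\log\log N)$. A simpler version of the argument is weaker for small $k$ but remains useful a little longer.

\begin{Theorem}\label{LargeK}
For all $m\geq2$, $k\geq1$ and $N\geq2$ we have $\delta_{m,k}(N)\ll_m\sqrt{k\log N}$. In particular, the $m$-fold conjecture holds for every $m$ when $k=o(\log N)$.
\end{Theorem}

Both theorems are trivial once $k$ is a large multiple of $\log N$, so they do not settle the conjecture for unrestricted sets.

The main term in \eqref{eq:lower} is independent of $k$ because of the following elementary fact. It allows a single prime to detect the exponents of all the others.

\begin{Lemma}\label{Congruence}
Let $P$ be a set of $r$ primes, let $p\in P$ and let $t\geq1$ be an integer. Consider the integers $\prod_{q\in P\setminus\{p\}}q^{d_q}$ with $1\leq q^{d_q}\leq p^t$ for each $q$. At most $r^{r-1}$ of them lie in any one residue class modulo $p^t$.
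\end{Lemma}
\begin{proof}
Cut $[0,t\log p]$ into $r$ equal intervals, and sort the integers into $r^{r-1}$ types according to the interval containing each $d_q\log q$. If $g$ and $g'$ have the same type and $g/g'=u/u'$ in lowest terms, then $uu'\leq p^{t(r-1)/r}<p^t$. If also $g\equiv g'\pmod{p^t}$, then $p^t$ divides $u-u'$, which forces $u=u'$.
\end{proof}

There are three steps in the proof of \eqref{eq:lower}. Section \ref{sec:structure} shows that a saving of $L^{m-1}$ in the product set produces a large subset of $A$ made of fibres of size about $L$ or more, each in a coset of a group generated by at most $k$ primes. This is an entropy version of the structure theorems of \cite{HRSZ,ABP}.

We then bound the sumset by reconstructing a typical tuple $(a_1,\ldots,a_m)$ from its sum and a short label. Section \ref{sec:entropy} recovers the valuations of the summands at the chosen primes, and so plays the part of Chang's lemma \cite{Ch}. The plan of recovering first the valuations and then the summands, by predicting $p$-adic digits and paying in entropy for the errors, is due to Zhang, Zeng and Wang. They also noted the loss caused by a single sparse digit \cite[Remark 2.2]{ZZW}.

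The third step, in Sections \ref{sec:refined} and \ref{sec:single}, is the source of the improvement. The valuation at one prime may take only $L^{1/k}$ values on a fibre, and relying on it alone leads to the term $\sqrt{k\log N}$. We read a whole block of digits at a time. By Lemma \ref{Congruence}, a block takes nearly $L$ values. Each letter of the label then costs a factor $m$ and reduces the number of candidate tuples by a factor of nearly $L$, just as in the example above.

Theorem \ref{LargeK} is proved first, in Section \ref{sec:simple}. The examples are verified in Section \ref{sec:examples}. They use the Green-Tao theorem \cite{GT}, which is the only deep result we need.

\section{Notation}

\textit{Asymptotic notation}: The integer $m\geq2$ is fixed, and constants implied by $O$, $\ll$ and $\asymp$ depend only on $m$ unless a subscript says otherwise. Logarithms are natural. We may assume that $N$ is large in terms of $m$ and that $1\leq k\leq\log N$, since the remaining cases of our theorems are trivial. We put
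\[n=\log N,\qquad h=\lceil\log_2N\rceil,\qquad \Delta=k\log(2+n/k).\]
Then $k+\log n\ll\Delta\ll\min\{k\log n,\sqrt{kn}\}$. We often use that $x\log(2+y/x)$ increases with $x$ for $y\geq0$, and that $\binom{y+r}{r}\leq(e+ey/r)^r$.

\textit{Number theoretic notation}: We write $v_p$ for the $p$-adic valuation on $\QQ$, with $v_p(0)=\infty$. For $t\geq1$, the set $G_{p,t}=\{y\in\QQ:v_p(y-1)\geq t\}$ is a multiplicative group. Given a set $P$ of primes, each $a\in\NN$ factors uniquely as $a=\gamma(a)b(a)$, where $\gamma(a)$ is composed of primes in $P$ and $b(a)$ of primes outside $P$. The \emph{fibres} of a set $A\subset\NN$ are the non-empty level sets of $b$ on $A$. We call $A$ \emph{$(P,L)$-fibred} if $1\leq|A|\leq N$, $|P|\leq k$, and every fibre has at least $L$ elements. Note that $P$ is non-empty if $L>1$. For a tuple $(a_1,\ldots,a_m)$ we always write
\[\gamma_i=\gamma(a_i),\qquad b_i=b(a_i),\qquad s=a_1+\cdots+a_m.\]

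\textit{Information theoretic notation}: Random variables take finitely many values. We write $H$ for Shannon entropy and $I$ for mutual information, and use their basic properties \cite{CT} freely. A non-negative integer variable $J$ satisfies $H(J)\leq1+\log(1+\EE J)$. Shearer's inequality \cite{CGFS} concerns a vector $X=(X_q)$ and an independent random set $T$ of indices. It states that if each index lies in $T$ with probability at most $\beta$, then $H((X_q)_{q\notin T}\mid T)\geq(1-\beta)H(X)$.

\section{A structure theorem}\label{sec:structure}

At least half of the elements of a set of non-zero integers have the same sign, and negating a set changes neither $|mA|$ nor $|A^{(m)}|$. For the lower bounds it is therefore enough to treat sets as in the next statement.

\begin{Theorem}\label{Structure}
Let $A\subset\NN$ satisfy $N/2\leq|A|\leq N$ and $\omega(a)\leq k$ for all $a\in A$. Then there are a set $P$ of primes, a number $L\geq1$ and a $(P,L)$-fibred set $\tilde A\subseteq A$ such that
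\[|\tilde A|\geq Ne^{-O(\Delta)}\qquad\text{and}\qquad |A^{(m)}|\geq N^mL^{-(m-1)}e^{-O(\Delta)}.\]
\end{Theorem}
\begin{proof}
Let $\theta=(2+n/k)^{-1}$. For a set $P$ of primes, let $A_P$ consist of the elements of $A$ divisible by every prime in $P$. Choose $P$ maximal subject to $|A_P|\geq\theta^{|P|}|A|$. Then $|P|\leq k$, so $|A_P|\geq e^{-\Delta}|A|$. By maximality, each prime outside $P$ divides fewer than $\theta|A_P|$ elements of $A_P$.

Let $a_1,\ldots,a_m$ be independent and uniform on $A_P$. Fix $2\leq j\leq m$, and let $T$ be the set of primes dividing $b_1\cdots b_{j-1}$. It is independent of $b_j$ and contains any given prime with probability at most $m\theta$. The product $b_1\cdots b_j$ has at most $mk$ prime factors, so it leaves at most $2^{mk}$ possibilities for $T$. Together with $T$, it determines $v_q(b_j)$ for all $q\notin T$. Shearer's inequality gives
\[H(b_j\mid b_1\cdots b_j)\leq mk\log2+m\theta H(b_j)\ll k.\]
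Put $\lambda=H(a_1\mid b_1)$, so that $H(b_j)=\log|A_P|-\lambda$. Then
\begin{align*}
H(a_1\cdots a_j)-H(a_1\cdots a_{j-1})&=I(a_j;a_1\cdots a_j)\\
&\geq I(b_j;b_1\cdots b_j)\geq\log|A_P|-\lambda-O(k).
\end{align*}
Summing over $j$, we obtain $\log|A^{(m)}|\geq m\log|A_P|-(m-1)\lambda-O(k)$.

Take $L=\max\{1,e^{\lambda-1}\}$, and let $\tilde A$ be the union of the fibres of $A_P$ of size at least $L$. If $\lambda\leq1$ then $\tilde A=A_P$. Otherwise, since $\lambda$ is the expected logarithm of the size of the fibre containing $a_1$, we have $\lambda\leq\lambda-1+n\,\PP(a_1\in\tilde A)$. In both cases $|\tilde A|\geq|A_P|/n$.
\end{proof}

\section{Entropy and $p$-adic trees}\label{sec:entropy}

The first lemma says that a sum nearly determines the valuations of its terms. It is a variant of \cite[Lemma 4.1]{ZZW} which treats several primes together and makes no assumption on how the valuations are distributed.

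\begin{Lemma}\label{Valuations}
Let $X$ and $Y$ be independent integer random variables with $X\neq0$, and let $p_1,\ldots,p_r$ be primes. Then
\[H\big(v_{p_1}(X),\ldots,v_{p_r}(X)\mid X+Y\big)\leq2r\log\left(8+\frac{8H(Y)}{r}\right).\]
\end{Lemma}
\begin{proof}
First consider one prime $p$. Put $S=X+Y$, $\nu=v_p(X)$ and $U=(\nu,Y\bmod p^\nu)$. We claim that
\begin{equation}\label{eq:oneprime}
H(U\mid S)\leq2\log(8+8I(Y;U)).
\end{equation}
Since $Y\equiv S\pmod{p^\nu}$, the left side equals $H(\nu\mid S)$.

Let $\mu_\ell(x)=\PP(Y\equiv x\bmod p^\ell)$ for fixed $\ell$ and $x$, and set $J=\lfloor\log_2(1/\mu_\nu(Y))\rfloor$. As $\nu$ and $Y$ are independent, $(\log 2)\,\EE J\leq H(U\mid\nu)=I(Y;U)$. The integers $Y$ and $S$ agree modulo $p^\nu$ but not modulo $p^{\nu+1}$, so
\[\mu_{\nu+1}(Y)+\mu_{\nu+1}(S)\leq\mu_\nu(Y)=\mu_\nu(S)\in(2^{-J-1},2^{-J}].\]
Hence, for at least one of $x=S$ and $x=Y$, the number $\nu$ is the largest $\ell$ with $\mu_\ell(x)>2^{-J-1}$. Let $W$ consist of $J$ and one bit recording whether this holds for $x=S$. Then
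\[H(W)\leq\log2+1+\log(1+\EE J)\leq\log(8+8I(Y;U)).\]
On each event $W=w$, the variable $\nu$ is a function of $S$ or a function of $Y$. In either case $H(\nu\mid S,W=w)\leq I(\nu;Y\mid W=w)$. Therefore
\[H(\nu\mid S)\leq H(W)+I(\nu;Y\mid W)\leq2H(W)+I(\nu;Y)=2H(W),\]
which proves \eqref{eq:oneprime}.

Now define $U_1,\ldots,U_r$ in the same way for $p_1,\ldots,p_r$. Fixing $U_{<j}=(U_1,\ldots,U_{j-1})$ imposes one condition on $X$ and a separate condition on $Y$, so the two remain independent. By \eqref{eq:oneprime} and concavity,
\[H(U_j\mid S,U_{<j})\leq2\log(8+8I(Y;U_j\mid U_{<j})).\]
The mutual informations on the right sum to at most $H(Y)$. The chain rule and a second use of concavity finish the proof.
\end{proof}

We apply this in the following form.

\begin{Corollary}\label{Labels}
Let $A'\subset\NN$ with $1\leq|A'|\leq N$, and let $P$ be a set of at most $k$ primes. Suppose that all but a proportion $1/n$ of the tuples in $(A')^m$ can be given labels from a set of size $K$, in such a way that a labelled tuple is determined by $s,\gamma_1,\ldots,\gamma_m$ and its label. Then
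\[|mA'|\geq|A'|^mK^{-1}e^{-O(\Delta)}.\]
\end{Corollary}
\begin{proof}
Choose the tuple uniformly. Lemma \ref{Valuations}, with $X=a_i$ and $Y=s-a_i$, gives $H(\gamma_i\mid s)\ll\Delta$. Separating labelled from unlabelled tuples, we have
\[H(a_1,\ldots,a_m\mid s,\gamma_1,\ldots,\gamma_m)\leq\log2+\log K+\frac{1}{n}\log N^m.\]
Thus $\log|mA'|\geq H(s)\geq m\log|A'|-\log K-O(\Delta)$.
\end{proof}

The labels will be built using heavy paths, in the sense of \cite{ST}. Fix a prime $p$ and a non-empty set $B\subset\ZZ$ with $|B|\leq N$. A \emph{ball} of $B$ is a non-empty set of the form $\{c\in B:v_p(c-x)\geq\ell\}$, with $x\in\QQ$ and $\ell\in\ZZ$. Two balls are nested or disjoint, so the balls form a tree whose root is $B$ and whose leaves are the singletons. The \emph{heavy child} of a ball is its largest child, ties being broken by least element. Starting from a ball $D$ and passing repeatedly to the heavy child, we arrive at an element $z(D)\in D$, called the \emph{centre} of $D$.

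For $b\in B$, let $Z(b)$ be the set of centres of balls containing $b$. Let $\sigma_b$ be the measure on $B$ that gives $c$ the mass $1/|D|$, where $D$ is the smallest ball containing $b$ and $c$.

\begin{Lemma}\label{Tree}
For each $b\in B$ we have $|Z(b)|\leq h+1$ and $\sigma_b(B)\leq n+1$. If $D$ is a ball containing $b$ and $E\subseteq D$, then $|E|/|D|\leq\sigma_b(E)$.
\end{Lemma}
\begin{proof}
Along the path from $B$ to $\{b\}$, the centre changes only on passing to a child that is not heavy, and such a step at least halves the size. This bounds $|Z(b)|$. Next, list $B$ so that every ball containing $b$ is an initial segment. The $j$th element has mass at most $1/j$, which bounds $\sigma_b(B)$. Finally, every element of $D$ has mass at least $1/|D|$.
\end{proof}

\section{A simple argument yielding exponent $m$}\label{sec:simple}

Here we read the sum one digit at a time. When two summands interfere, we move on to the next prime.

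\begin{Theorem}\label{ManyPrimes}
There is a constant $C_1=C_1(m)>0$ such that if $A$ is $(P,L)$-fibred and $\log L\geq C_1\sqrt{kn}$, then $|mA|\geq|A|^me^{-O(\sqrt{kn})}$.
\end{Theorem}
\begin{proof}
Write $P=\{p_1,\ldots,p_r\}$, $B=\{b(a):a\in A\}$ and $\tau=\exp(-\sqrt{n/k})<1/2$. For $a\in A$, let $F_j(a)$ consist of the elements of the fibre of $a$ with the same valuations as $a$ at $p_1,\ldots,p_j$. Thus $F_0(a)$ is the fibre and $F_r(a)=\{a\}$. The non-negative integers
\[x_j(a)=\left\lfloor\log_2\frac{|F_{j-1}(a)|}{|F_j(a)|}\right\rfloor\qquad(1\leq j\leq r)\]
have sum between $\log_2L-r$ and $h$. There are at most $\binom{h+r}{r}=e^{O(\Delta)}$ such sequences, so one of them, say $(x_1,\ldots,x_r)$, is shared by a set $A'\subseteq A$ with $|A'|\geq|A|e^{-O(\Delta)}$.

\smallskip
\emph{The rounds.} To a tuple in $A^m$ we attach a process of at most $r$ rounds. Round $j$ starts with sets $B_{i,j}\ni b_i$, where $B_{i,1}=B$. For $\ell\geq0$ put
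\[D_i(\ell)=\{c\in B_{i,j}:v_{p_j}(\gamma_i(c-b_i))\geq\ell\},\]
so that $D_i(0)=B_{i,j}$. Call the level $\ell$ \emph{special for $i$} if $|D_i(\ell+1)|\leq(1-\tau)|D_i(\ell)|$, and \emph{special} if it is special for some $i$.

If no level is special for two indices, the round is \emph{free}. We then let $u_j$ be the number of special levels, and the process ends. Otherwise the round is \emph{blocked} at the least level that is special for two indices, and $u_j$ is the number of special levels below that one. We then set $B_{i,j+1}=D_i(\ell)$, where $\ell\geq0$ is the least level with $u_j$ special levels below it.

Each special level multiplies $\prod_i|D_i(\ell)|$ by at most $1-\tau$. This product stays between $1$ and $N^m$, so
\begin{equation}\label{eq:counts}
\sum_ju_j\leq mn/\tau.
\end{equation}

\smallskip
\emph{Most tuples in $(A')^m$ have a free round.} For a blocked round, record indices $i\neq i'$ and integers $u,u'\geq0$ such that the blocking level is the $(u+1)$th special level for $i$ and the $(u'+1)$th for $i'$. Then $u+u'\leq u_j$. By \eqref{eq:counts}, the number of possible records of $r$ blocked rounds is at most
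\begin{equation}\label{eq:records}
m^{2r}\binom{\lfloor mn/\tau\rfloor+2r}{2r}=e^{O(\sqrt{kn})}.
\end{equation}

Fix a record, and choose the tuple uniformly from $A^m$. Let $\mathcal F_j$ denote the data of all the $b_i$ and the valuations of all the $a_i$ at $p_1,\ldots,p_j$. These data determine the first $j$ rounds. Let $E_j$ be the event that those rounds are blocked as recorded, and that $x_l(a_i)=x_l$ for all $i$ and all $l\leq j$. It too is determined by $\mathcal F_j$.

Condition on a value of $\mathcal F_{j-1}$ for which $E_{j-1}$ holds. The $a_i$ are then independent and uniform on the sets $F_{j-1}(a_i)$. The special levels for $i$ in round $j$ form the translate of a fixed set by $v_{p_j}(a_i)$. The record therefore prescribes $v_{p_j}(a_i)-v_{p_j}(a_{i'})$ for one pair $i\neq i'$. Given $a_{i'}$, the probability that $v_{p_j}(a_i)$ has the required value and $x_j(a_i)=x_j$ is at most $2^{-x_j}$. Hence
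\[\PP(E_r)\leq2^{-x_1-\cdots-x_r}\leq2^r/L.\]
Sum over the records and multiply by $(|A|/|A'|)^m$. The proportion of tuples in $(A')^m$ with no free round is then at most $e^{O(\sqrt{kn})}/L$, which is at most $1/n$ if $C_1$ is large.

\smallskip
\emph{Reconstruction.} Take a tuple with a free round. Its label consists of the number of that round, the integers $u_j$, and a word over $\{1,\ldots,m\}$ to be described. We show how to follow the process from $s$, the $\gamma_i$ and the label.

Suppose that in round $j$ we know the sets $D_i(\ell)$ and have passed fewer than $u_j$ special levels. Let $z_i$ be the $p_j$-adic centre of $D_i(\ell)$. Partition $D_i(\ell)$ according to $\gamma_ic\bmod p_j^{\ell+1}$, and let $D_i^*$ be the part containing $z_i$. This is a largest part. Say that $i$ \emph{branches} if $|D_i^*|\leq(1-\tau)|D_i(\ell)|$, and that $i$ \emph{strays} if $b_i\notin D_i^*$. The level is special for $i$ exactly when $i$ branches or strays, so at most one index does either.

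We can see whether an index branches. We can also compute
\[\rho=s-\sum_i\gamma_iz_i=\sum_i\gamma_i(b_i-z_i),\]
which is non-zero modulo $p_j^{\ell+1}$ exactly when some index strays. So we know whether the level is special. An index that does not stray has $D_i(\ell+1)=D_i^*$. One that strays has $\gamma_ib_i\equiv\gamma_iz_i+\rho\pmod{p_j^{\ell+1}}$, which determines $D_i(\ell+1)$.

It remains to identify the straying index when there is one. If an index branches, it must be that one. Otherwise we let the next letter of the word name it, and in this case $|D_i(\ell+1)|<\tau|D_i(\ell)|$. Consequently at most $mn/\log(1/\tau)=m\sqrt{kn}$ letters are used over all the rounds.

After $u_j$ special levels of a blocked round we know the sets $B_{i,j+1}$. After $u_j$ special levels of the free round no index strays again, so each $b_i$ is the centre of its current ball. The tuple is thus recovered. As in \eqref{eq:records} there are $e^{O(\sqrt{kn})}$ labels, and Corollary \ref{Labels} applies.
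\end{proof}

Theorem \ref{LargeK} follows. Apply Theorem \ref{Structure}, use its product set bound if $\log L<C_1\sqrt{kn}$, and otherwise apply Theorem \ref{ManyPrimes} to $\tilde A$.

\section{A refined structure theorem}\label{sec:refined}

For the sharp bound we assign to each element a prime and a number of digits to be read at once. This number must be small enough that blocks from different summands rarely overlap. It must also be large enough that one block nearly identifies an element of a fibre. These are properties (2) and (3) below.

\begin{Theorem}\label{Windows}
Let $A$ be $(P,L)$-fibred with $|P|=r\geq1$. Let $M>1$ and $R=(2Mhr)^r$. One can assign to each $a\in A$ a prime $p(a)\in P$ and an integer $t(a)\geq0$ so that the following hold for every fibre $F$ and every $p\in P$, where $F_p=\{a\in F:p(a)=p,\ t(a)\geq1\}$.
\begin{enumerate}
\item At most $R$ elements of $F$ have $t(a)=0$.
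\item For each $\ell\in\ZZ$, at most $|F|/M$ elements of $F_p$ satisfy $v_p(a)\leq\ell<v_p(a)+t(a)$.
\item For each $y\in\QQ^\times$, at most $R$ elements of $F_p$ satisfy $a/y\in G_{p,t(a)}$.
\item On the elements of $A$ with $p(a)=p$ and a given value of $v_p(a)$, the function $t$ takes at most $h+1$ values.
\end{enumerate}
\end{Theorem}
\begin{proof}
For $q\in P$, list the set $\{v_q(a):a\in A\}$ in increasing order. For each $0\leq j\leq h$, cut the list into \emph{runs of order $j$}, each made of $2^j$ consecutive terms, the last possibly shorter. The runs form a tree in which each node has at most two children. The root is the whole list, and the tree does not depend on a choice of fibre.

Now fix $F$. Call a run \emph{crowded} if it contains $v_q(a)$ for more than $|F|/M$ elements $a\in F$. The root is crowded, and there are fewer than $M$ crowded runs of each order. For $a\in F$, descend from the root towards $\{v_q(a)\}$ and let $Q_q(a)$ be the first run that is not crowded. If all are crowded, let $Q_q(a)=\{v_q(a)\}$. As $a$ varies in $F$, these runs are pairwise equal or disjoint. Each is a child of a crowded run, so there are at most $2Mh$ of them.

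Put $d_q(a)=\max Q_q(a)-v_q(a)\geq0$. Let $p(a)$ be a prime $q\in P$ maximizing $q^{d_q(a)}$, and let $t(a)=d_{p(a)}(a)$.

Property (4) holds because a run is determined by its order and any one of its elements. The family $(Q_q(a))_{q\in P}$ takes at most $(2Mh)^r$ values on $F$. If $t(a)=0$, then every $d_q(a)$ vanishes and the family determines $a$. This gives (1).

If $a\in F_p$, then $Q_p(a)$ has at least two elements, so it is not crowded. The inequality in (2) places $\ell$ between the least and greatest elements of $Q_p(a)$. At most one of our disjoint runs has that property, and (2) follows.

For (3), fix the family $(Q_q)_{q\in P}$. The condition $a/y\in G_{p,t(a)}$ forces $v_p(a)=v_p(y)$, so $t(a)$ has a fixed value $t$. The element $a$ is then a fixed multiple of $1/g(a)$, where $g(a)=\prod_{q\in P\setminus\{p\}}q^{d_q(a)}$, and $q^{d_q(a)}\leq p^t$ by the choice of $p(a)$. For two such elements, $g(a)/g(a')=a'/a\in G_{p,t}$, so $g(a)\equiv g(a')\pmod{p^t}$. Lemma \ref{Congruence} leaves at most $r^{r-1}$ elements for each family.
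\end{proof}

\section{Sumset estimates at a single prime}\label{sec:single}

\begin{Theorem}\label{OnePrime}
There is a constant $C_0=C_0(m)>0$ such that if $A$ is $(P,L)$-fibred and $\log L>C_0k\log n$, then
\[\log|mA|\geq m\log|A|-\frac{mn\log m}{\log L-C_0k\log n}-O(k\log n).\]
\end{Theorem}
\begin{proof}
Apply Theorem \ref{Windows} with $M=n^{m+4}$, and put $\tau=Rn^{m+5}/L$. Since $r\leq k\leq n$, we can choose $C_0$ so that $Rn^{m+5}\leq n^{C_0k}$. Then
\begin{equation}\label{eq:tau}
\log(1/\tau)\geq\log L-C_0k\log n>0.
\end{equation}
In particular $L\geq2R$, so by property (1) at least half of the elements of $A$ have $t(a)\geq1$. Choose $p\in P$ such that
\[A'=\{a\in A:p(a)=p,\ t(a)\geq1\}\]
has at least $|A|/(2n)$ elements. We write $v=v_p$, $G_t=G_{p,t}$ and $t_i=t(a_i)$. Balls, centres and the measures $\sigma_b$ refer to this prime and to $B=\{b(a):a\in A\}$.

\smallskip
\emph{Good tuples.} Call a tuple in $(A')^m$ \emph{good} if the following two conditions hold whenever $i\neq j$, $z_i\in Z(b_i)\setminus\{b_i\}$ and $z_j\in Z(b_j)$:
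\begin{gather}
v(\gamma_j(b_j-z_j))-v(\gamma_i(b_i-z_i))\notin[0,t_i),\label{eq:apart}\\
\sigma_{b_j}\left(\left\{c\in B:\frac{\gamma_j(c-z_j)}{\gamma_i(b_i-z_i)}\in G_{\min\{t_i,t_j\}}\right\}\right)<\tau.\label{eq:unlike}
\end{gather}

Choose a tuple uniformly from $A^m$ and condition on $b_1,\ldots,b_m$. The $a_i$ are then independent and uniform on their fibres. By Lemma \ref{Tree} there are $O(n^2)$ choices of $(i,j,z_i,z_j)$. Fix one.

If $z_j=b_j$, then \eqref{eq:apart} holds. Otherwise fix $a_j$ and apply property (2) to $a_i$, with $\ell=v(\gamma_j(b_j-z_j))-v(b_i-z_i)$. This shows that the tuple lies in $(A')^m$ and fails \eqref{eq:apart} with probability at most $1/M$.

Next fix $c\in B$, and consider the event that the tuple lies in $(A')^m$ and $c$ belongs to the set in \eqref{eq:unlike}. This requires $c\neq z_j$. If $t_i\leq t_j$, the membership says that $a_i/y\in G_{t_i}$ for a non-zero rational $y$ determined by $a_j$. By property (3), this part of the event has probability at most $R/L$. The part with $t_j\leq t_i$ is bounded in the same way, by fixing $a_i$. We sum over $c$ against $\sigma_{b_j}$ and use Markov's inequality. The tuple lies in $(A')^m$ and fails \eqref{eq:unlike} with probability at most
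\[\frac{2R(n+1)}{L\tau}\ll n^{-m-4}.\]
The proportion of tuples in $(A')^m$ that are not good is therefore $O((2n)^mn^2n^{-m-4})$, which is at most $1/n$.

\smallskip
\emph{Reconstruction.} Take a good tuple, and suppose that $s$ and the $\gamma_i$ are known. The first part of the label specifies $t_1,\ldots,t_m$. By property (4) this needs at most $(h+1)^m$ values. The second part is a word over $\{1,\ldots,m\}$.

We maintain known balls $D_i\ni b_i$, starting from $D_i=B$. At each step put $z_i=z(D_i)\in Z(b_i)$ and compute
\[\rho=s-\sum_i\gamma_iz_i=\sum_i\gamma_i(b_i-z_i).\]
By \eqref{eq:apart}, the non-zero terms on the right have distinct valuations. So if $\rho=0$, then $b_i=z_i$ for every $i$ and the tuple has been found.

Suppose that $\rho\neq0$, and let $i$ be the index, not yet known, of the term of least valuation. By \eqref{eq:apart}, every other term has valuation larger by at least $t_i$. Hence
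\begin{equation}\label{eq:leading}
\gamma_i(b_i-z_i)/\rho\in G_{t_i}.
\end{equation}
For each $j$ we can compute
\[D_j'=\{c\in D_j:\gamma_j(c-z_j)/\rho\in G_{t_j}\}.\]
This set is empty or a ball, and it does not contain $z_j$. By \eqref{eq:leading} we have $b_i\in D_i'$. For $j\neq i$, \eqref{eq:leading} also shows that $D_j'$ is contained in the set in \eqref{eq:unlike}, so Lemma \ref{Tree} gives $|D_j'|<\tau|D_j|$.

Thus, if some index $j$ has $|D_j'|\geq\tau|D_j|$, that index is $i$. If none does, we let the next letter of the word be $i$. In either case we now know $i$. We replace $D_i$ by the strictly smaller ball $D_i'$, leave the other balls alone, and repeat. Since the balls shrink, the procedure ends with $\rho=0$.

Whenever a letter is used, $\prod_j|D_j|$ is multiplied by less than $\tau$. This product starts at no more than $N^m$ and never falls below $1$, so at most $mn/\log(1/\tau)$ letters are used. After padding the words to a common length, the number $K$ of labels satisfies
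\[\log K\leq m\log(h+1)+\frac{mn\log m}{\log(1/\tau)}.\]
The theorem follows from \eqref{eq:tau} and Corollary \ref{Labels}.
\end{proof}

\section{Balog-Wooley sets with sparse digits}\label{sec:examples}

Put $\lambda_0=\sqrt{mn\log m/(m-1)}$, so that
\begin{equation}\label{eq:balance}
(m-1)\lambda_0=\frac{mn\log m}{\lambda_0}=c_m\sqrt n.
\end{equation}
In both constructions it suffices to find a set with at least $N$ elements, since passing to a subset can only shrink sumsets and product sets.

\begin{Lemma}\label{Sparse}
There is a set $A$ of $N$ positive integers with $\omega(a)\leq2$ for all $a\in A$, such that
\[|A^{(m)}|\ll N^me^{-c_m\sqrt n}\qquad\text{and}\qquad|mA|\ll N^me^{-c_m\sqrt n}n^{(m-1)/4}.\]
\end{Lemma}
\begin{proof}
Let $w=\lfloor n/\lambda_0\rfloor$, and let $L$ be the least positive integer with $L\binom{wL}{w}\geq N$. From $L^w\leq\binom{wL}{w}\leq(eL)^w$ and minimality, we get $(L-1)^{w+1}<N\leq(eL)^{w+1}$. Hence $\log L=\lambda_0+O(1)$, and in particular $L\geq mw^2$. Passing from $L-1$ to $L$ multiplies $L\binom{wL}{w}$ by at most $(1+1/(L-2))^{w+1}\leq2$, so $L\binom{wL}{w}\leq2N$.

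Let $X$ be the set of integers in $[0,2^{wL})$ with exactly $w$ non-zero binary digits. The primes contain arbitrarily long arithmetic progressions \cite{GT}, so there are $u,d\in\NN$ such that $u+dx$ is an odd prime for all $0\leq x<2^{wL}$. Set
\[A=\{2^i(u+dx):0\leq i<L,\ x\in X\}.\]
Then $|A|=L|X|$ lies between $N$ and $2N$. We have $|A^{(m)}|\leq mL|X|^m\ll N^mL^{-(m-1)}$, which gives the first estimate by \eqref{eq:balance}.

An element of $mA$ has the form $u\sum_j2^{i_j}+d\sum_j2^{i_j}x_j$. The first sum takes at most $L^m$ values. The second is a sum of $mw$ powers of two, possibly repeated, with exponents below $(w+1)L$. The number of its values is therefore at most
\[\binom{(w+1)L+mw-1}{mw}\leq\frac{((w+2)L)^{mw}}{(mw)!}.\]
Since $|X|\geq((w-1)L)^w/w!$, Stirling's formula gives
\[\frac{|mA|}{|A|^m}\leq\left(\frac{w+2}{w-1}\right)^{mw}\frac{(w!)^m}{(mw)!}\ll w^{(m-1)/2}m^{-mw}.\]
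Finally $w\ll\sqrt n$, and $mw\log m=c_m\sqrt n+O(1)$ by \eqref{eq:balance}.
\end{proof}

For larger $k$, a box generated by small primes does better. This is in the spirit of the original example in \cite{ES}.

\begin{Lemma}\label{Smooth}
Let $0<\eps<1$, let $N$ be large in terms of $m$ and $\eps$, and let $2\leq k\leq n^{1-\eps}$. There is a set $A$ of $N$ positive integers with $\omega(a)\leq k$ for all $a\in A$ and $\max\{|mA|,|A^{(m)}|\}\ll N^mn^{-\eps k/4}$.
\end{Lemma}
\begin{proof}
Let $Y=\lfloor n/(4k\log k)\rfloor$, so that $Y\geq mn^{\eps/2}$. Let $\Gamma$ consist of the products of the first $k-1$ primes with exponents in $\{0,\ldots,Y-1\}$. Each of these primes is at most $k^2$, so $\Gamma\subset[1,\sqrt N]$. Let $B$ consist of the next $\lceil N/|\Gamma|\rceil$ primes, all of which are $O(Nn)$ by Chebyshev's estimate. The set $A=\Gamma\cdot B$ has between $N$ and $2N$ elements, and
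\[|A^{(m)}|\leq(mY)^{k-1}|B|^m\ll N^m(m/Y)^{k-1}\leq N^mn^{-\eps k/4}.\]
Also $|mA|\leq m\max A\ll N^{3/2}n$, which is acceptable because $k\log n=o(n)$.
\end{proof}

\section{The proof of Theorem \ref{MainThm}}

The upper bound \eqref{eq:upper} is Lemma \ref{Sparse}. For \eqref{eq:lower}, reduce to positive integers as in Section \ref{sec:structure}, and take $P$, $L$ and $\tilde A$ from Theorem \ref{Structure}. If $\log L\leq\lambda_0+C_0k\log n$, that theorem gives
\[\log|A^{(m)}|\geq mn-(m-1)\lambda_0-O(k\log n).\]
Otherwise Theorem \ref{OnePrime}, applied to $\tilde A$, gives
\[\log|mA|\geq mn-\frac{mn\log m}{\lambda_0}-O(k\log n).\]
By \eqref{eq:balance}, both right-hand sides are $mn-c_m\sqrt n-O(k\log n)$. This proves \eqref{eq:lower}.

For every $k\geq2$ we now have
\[c_m\sqrt n-O(\log n)\leq\delta_{m,k}(N)\leq c_m\sqrt n+O(k\log n),\]
which gives part (1) of Corollary \ref{MainCor}. When $k\leq n^{1-\eps}$, Lemma \ref{Smooth} adds the bound $\delta_{m,k}(N)\geq\frac{\eps}{4}k\log n-O(1)$, and part (2) follows. \qed

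\end{document}
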